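\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\iT}{\int_{\Omega_T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Singular limit beyond saturation]{Singular limit of the diffusive
coagulation-fragmentation equations beyond the saturation density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fast reaction limit of the discrete coagulation-fragmentation equations with
diffusion and detailed balance is identified when the saturation density is
finite and the mobility of large clusters tends to zero. In any space dimension
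and for arbitrary bounded initial densities, the local mass converges to the
solution of a one-phase Stefan problem, the excess over saturation being carried
by infinitely large static clusters. The result covers Smoluchowski's Brownian
kernel and the Becker-D\"oring equations. It requires a condition linking the
coagulation and diffusion rates, which cannot be dropped: for the constant
kernel, the formally expected limit is shown to be false.
\end{abstract}

\maketitle

\section{Introduction}

We study the limit $\e\to0$ of the coagulation-fragmentation equations with
diffusion
\begin{subequations}\label{CF}
\begin{align}
\partial_t c_i-d_i\Delta c_i&=\frac1\e\Big(\frac12\sum_{j=1}^{i-1}J_{j,i-j}
-\sum_{j\ge1}J_{i,j}\Big)&&\text{in }(0,\infty)\times\Omega,\\
\nabla c_i\cdot\mathbf n&=0&&\text{on }(0,\infty)\times\partial\Omega,\\
c_i(0)&=c_{0,i}&&\text{in }\Omega,
\end{align}
\end{subequations}
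where $i\ge1$, $J_{i,j}:=a_{i,j}c_ic_j-b_{i,j}c_{i+j}$, and $\Omega$ is a smooth
bounded domain of any dimension. Here $c_i$ is the concentration of clusters made
of $i$ units. Clusters diffuse with coefficient $d_i$, merge at rate
$a_{i,j}/\e$, and split at rate $b_{i,j}/\e$. Throughout the paper we assume that
there are a positive sequence $(q_i)$ and $\alpha\in[0,1)$ such that
\begin{subequations}\label{H}
\begin{align}
&a_{i,j}=a_{j,i}\ge0,\qquad a_{i,1}>0,\qquad a_{i,j}q_iq_j=b_{i,j}q_{i+j},
\label{H1}\\
&\lim_{i\to\infty}\frac{q_{i+1}}{q_i}=1,\qquad \sum_{i\ge1}i^2q_i<\infty,
\label{H2}\\
&d_i>0,\qquad \lim_{i\to\infty}d_i=0,\qquad \lim_{i\to\infty}d_i^{1/i}=1,
\label{H3}\\
&A_j:=\lim_{i\to\infty}i^{-\alpha}a_{i,j}\ \text{ exists in $[0,\infty)$ for all
$j\ge1$},\qquad A_1>0.\label{H4}
\end{align}
\end{subequations}
Typical choices are $q_i=e^{-i^{2/3}}$, which accounts for surface tension, and
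the Stokes-Einstein law $d_i=i^{-1/3}$. By the detailed balance
condition~\eqref{H1} and~\eqref{H2}, the equilibria of the reaction with finite
mass are the sequences $(q_iv^i)$ with $v\in[0,1]$. Setting
\[
R(v):=\sum_{i\ge1}iq_iv^i,\qquad P(v):=\sum_{i\ge1}id_iq_iv^i,
\]
we see that their mass $R(v)$ cannot exceed the saturation density
$\rho_s:=R(1)<\infty$. In spatially homogeneous models of this type, the excess
mass is transferred to larger and larger clusters \cite{BCP,Ca}.

The local mass $\rho:=\sum ic_i$ formally solves $\partial_t\rho=\Delta\sigma$
with $\sigma:=\sum id_ic_i$. As $\e\to0$, one expects the finite clusters to be
at equilibrium and to hold as much mass as they can, the remainder being stored
in infinite clusters which do not move. This leads to
\begin{equation}\label{St}
\partial_t\bar\rho=\Delta\Phi(\bar\rho)\ \text{ in }(0,\infty)\times\Omega,
\qquad \nabla\Phi(\bar\rho)\cdot\mathbf n=0\ \text{ on }\partial\Omega,
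\qquad \bar\rho(0)=\rho_0,
\end{equation}
where $\Phi(r):=P\big(R^{-1}(\min\{r,\rho_s\})\big)$. Since $\Phi$ is constant on
$[\rho_s,\infty)$, this is a one-phase Stefan problem.

The closest earlier work is that of Escobedo, Lauren\c cot, and Mischler
\cite{ELM}, who derive a nonlinear diffusion equation for the local mass
from~\eqref{CF} under detailed balance. Carrillo, Desvillettes, and Fellner
\cite{CDF1,CDF2} treat the continuous Aizenman-Bak model, which has no
saturation, and we refer to \cite{BPR} for a fast reaction between finitely many
species. For fixed $\e$, existence, mass conservation, and large time behaviour
are studied in \cite{Bo,CaDF,HR,LM,LW}, among others. To our knowledge, the limit
has not been identified when a positive part of the mass escapes to infinite
immobile clusters. It is this case that we settle here.

The main difficulty is to close the limit equation. We shall see that $c_i$
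converges to $q_iv^i$ for some function $v$ and that the limit of the local mass
is $R(v)+\kappa$ with $\kappa\ge0$. However, \eqref{St} also requires
\begin{equation}\label{compl}
\kappa\,(1-v)=0,
\end{equation}
and two mechanisms work against this relation. First, a cluster of size $i$ needs
a time of order $\e i^{1-\alpha}$ to dissolve, and the clusters become infinitely
large as $\e\to0$. Second, as their mobility vanishes, they may gather in tiny
droplets. The vapour could then be saturated near each droplet without $v$ being
equal to one, as in the homogenization of perforated domains \cite{CM}. A related
closure problem for zero-range processes is described in \cite{LoSt}. We rule out
both mechanisms when there is $K>0$ such that
\begin{equation}\label{K}
a_{i,j}\le K\,i^\alpha d_j,\qquad 1\le j\le i.
\end{equation}
Conditions~\eqref{H4} and~\eqref{K} hold in the two classical cases:
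\begin{itemize}
\item Smoluchowski's Brownian kernel $a_{i,j}=(d_i+d_j)(i^{1/3}+j^{1/3})$, for
any non-increasing sequence $(d_i)$ satisfying~\eqref{H3};
\item the Becker-D\"oring equations, where $a_{i,j}=0$ for $i,j\ge2$ and
$a_{i,1}\sim A_1i^\alpha$, for any sequence $(d_i)$ satisfying~\eqref{H3}.
\end{itemize}
We work with \emph{admissible} solutions to~\eqref{CF}, which are the weak
solutions obtained by the usual truncation in size, see
Section~\ref{sec:wp}. We write $\Omega_T:=(0,T)\times\Omega$.

\begin{theorem}\label{thm:sl}
Assume~\eqref{H} and~\eqref{K}. Consider non-negative initial conditions
$(c^\e_{0,i})_{i\ge1}$ such that $\rho_0^\e:=\sum ic^\e_{0,i}$ is bounded in
$L_\infty(\Omega)$, converges weakly-$*$ to $\rho_0$ as $\e\to0$, and
\begin{equation}\label{mom0}
\lim_{\e\to0}\ \e\int_\Omega\sum_{i\ge1}i^{2-\alpha}c^\e_{0,i}=0.
\end{equation}
Let $c^\e$ be a corresponding admissible solution to~\eqref{CF}, with local mass
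$\rho^\e$. Let $\bar\rho$ be the weak solution to~\eqref{St} given by
Proposition~\ref{prop:St} and $\bar v:=R^{-1}(\min\{\bar\rho,\rho_s\})$. Then,
for all $T>0$, $i\ge1$, and $\varphi\in C(\bar\Omega)$,
\begin{subequations}
\begin{align}
&\lim_{\e\to0}\|c_i^\e-q_i\bar v^i\|_{L_1(\Omega_T)}=0,\label{cvc}\\
&\lim_{\e\to0}\sup_{t\in[0,T]}
\Big|\int_\Omega(\rho^\e-\bar\rho)(t)\,\varphi\Big|=0.\label{cvr}
\end{align}
\end{subequations}
\end{theorem}

In particular, the mass lost to infinite clusters is exactly
$(\bar\rho-\rho_s)_+$. The data may be arbitrarily large and far from
equilibrium, and~\eqref{mom0} holds for fixed data with a finite moment of order
$2-\alpha$, such as a supersaturated gas of monomers.

Our second result shows that~\eqref{H} alone does not justify the formal
computation.

\begin{theorem}\label{thm:no}
Assume~\eqref{H} with $a_{i,j}\equiv1$ and
\[
B:=\sup_{k\ge2}\frac1{kq_k}\sum_{i+j=k}ijq_iq_j<\infty,
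\]
as is the case for $q_i=i^{-4}$ or $q_i=e^{-i^{2/3}}$. Let $U\subset\Omega$ with
$0<|U|<|\Omega|$ and $L>\max\{B,\rho_s\}$. Take $c_{0,1}=\rho_0=L\mathbf 1_U$ and
$c_{0,i}=0$ for $i\ge2$. Then, for any admissible solutions $c^\e$ and any $T>0$,
\[
\liminf_{\e\to0}\|c_1^\e-q_1\bar v\|_{L_1(\Omega_T)}>0.
\]
\end{theorem}

We do not identify the actual limit in that case, nor do we claim that~\eqref{K}
is necessary for every kernel.

Our approach starts from the work of Lauren\c cot and Stinner \cite{LS} on fast
switching between a diffusing and a static phenotype. In their problem, one
quantity is regular in space and another one in time. The dissipation shows that
each is asymptotically a function of the other, and Ehrling's lemma then yields
strong convergence. We follow this scheme, with the entropy density in place of
their total density, since the local mass does not determine $v$
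until~\eqref{compl} is known. From \cite{LS} we also take the use of a functional
multiplied by the relaxation time, here $\e\int\sum i^{2-\alpha}c_i$, whose
derivative displays the reaction at order one. The bounds on the potential of the
local mass are variants of known duality estimates \cite{CaDF,HR,Pi}. The new
step, which deals with the droplets, is to test the local entropy inequality
against this potential and to combine the outcome with the moment inequality.

Section~\ref{sec:wp} introduces the truncated systems. In Section~\ref{sec:cv} we
prove compactness, assuming bounds which are derived in Section~\ref{sec:ue}
together with three one-sided estimates. These estimates give~\eqref{compl} and
Theorem~\ref{thm:sl} in Section~\ref{sec:pth}, and Theorem~\ref{thm:no} is proved
in Section~\ref{sec:no}. Two appendices deal with the Stefan problem and with the
existence of admissible solutions.

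\section{Well-posedness}\label{sec:wp}

We set $d_*:=\sup d_i$, $V:=W_2^1(\Omega)$, and
$X:=\{\varphi\in C^2(\bar\Omega):\nabla\varphi\cdot\mathbf n=0\}$. The pairing
between $L_2((0,T),V')$ and $L_2((0,T),V)$ is denoted by $\pair{\cdot}{\cdot}$.
For $\lambda\ge1$, let $G_\lambda:=(\lambda-\Delta)^{-1}$ with no-flux boundary
conditions. The operator $\lambda G_\lambda$ is symmetric, preserves order,
constants, and integrals, and converges strongly to the identity in
$L_2(\Omega)$ and in $V$ as $\lambda\to\infty$.

For $N\ge2$, the \emph{truncated system} is obtained from~\eqref{CF} by setting
$J_{i,j}=0$ for $i+j>N$ and $c_i=0$ for $i>N$. In the unknowns $ic_i$, it is a
finite system with positive diffusion coefficients and quasi-positive quadratic
reaction terms which sum to zero. For such systems and bounded non-negative data,
\cite[Theorem~1.1]{FMT} provides a unique global non-negative classical solution.
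It is bounded on each $\Omega_T$, smooth for $t>0$, and continuous in
$L_2(\Omega)$ at $t=0$. Unless it vanishes identically, in which case there is
nothing to estimate, $c_1,\dots,c_N$ are positive for $t>0$ by~\eqref{H1} and the
strong maximum principle.

For any sequence $(\psi_i)$, with $\psi_{i,j}:=\psi_{i+j}-\psi_i-\psi_j$, this
solution satisfies
\begin{equation}\label{weak}
\partial_t\sum_i\psi_ic_i-\Delta\sum_id_i\psi_ic_i
=\frac1{2\e}\sum_{i+j\le N}\psi_{i,j}J_{i,j}.
\end{equation}
We put $\ell(r|s):=r\ln(r/s)-r+s\ge0$ and introduce
\[
h:=\sum_{i\ge1}\ell(c_i|q_i),\qquad g:=\sum_{i\ge1}d_i\,\ell(c_i|q_i).
\]
It follows from~\eqref{H1} and~\eqref{weak} that
\begin{equation}\label{laws}
\partial_t\rho=\Delta\sigma,\qquad \partial_th=\Delta g-D,
\end{equation}
with no-flux boundary conditions, where
\begin{equation}\label{D}
D:=4\sum_{i\le N}d_i|\nabla\sqrt{c_i}|^2
+\frac1{2\e}\sum_{i+j\le N}J_{i,j}\ln\frac{a_{i,j}c_ic_j}{b_{i,j}c_{i+j}}.
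\end{equation}
Pairs with $a_{i,j}=0$ are omitted from the last sum, each term of which is at
least $4(\sqrt{a_{i,j}c_ic_j}-\sqrt{b_{i,j}c_{i+j}})^2$. We also record that
\begin{equation}\label{elem}
\sigma\le d_*\rho,\qquad \sigma^2\le d_*\rho\sigma,\qquad
\sum_ii^2d_ic_i^2\le\rho\sigma .
\end{equation}

\begin{definition}
An admissible solution to~\eqref{CF} is a sequence of non-negative functions
$c_i\in C([0,\infty),L_1(\Omega))$ with the following properties, for all
$i\ge1$ and $T>0$. The function $\sum_j(a_{i,j}c_ic_j+b_{i,j}c_{i+j})$ belongs to
$L_1(\Omega_T)$, and the $i$-th equation holds in the sense of Duhamel's formula.
In addition, $c_i$ is the limit in $L_1(\Omega_T)$ of the $i$-th component of the
solution to the truncated system, along a sequence $N\to\infty$ which does not
depend on $i$ and $T$.
\end{definition}

\begin{proposition}\label{prop:wp}
Let $\e>0$ and consider non-negative data with
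$\rho(0)=\sum ic_{0,i}\in L_\infty(\Omega)$. Then~\eqref{CF} has an admissible
solution. If~\eqref{K} holds and $\sum i^{2-\alpha}c_{0,i}\in L_1(\Omega)$, then
every admissible solution satisfies
\begin{equation}\label{cons}
\int_\Omega\rho(t)\varphi=\int_\Omega\rho(0)\varphi
+\int_0^t\!\!\int_\Omega\sigma\Delta\varphi,\qquad t\ge0,\ \varphi\in X.
\end{equation}
\end{proposition}

Results of this kind are known \cite{CaDF,LM}. A proof adapted to our assumptions
is given in Appendix~\ref{sec:ex}.

\section{Convergence}\label{sec:cv}

All computations are performed on truncated systems. We call \emph{fast sequence}
a sequence of solutions to truncated systems for which $\e\to0$ and $N\to\infty$,
with no relation between the two, and whose initial local masses are bounded in
$L_\infty(\Omega)$ and converge weakly-$*$ to $\rho_0$. Its terms carry a
superscript $\e$. We fix $T>0$, and $C$ denotes constants which do not depend on
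$\e$ and $N$.

The values of $h$ and $g$ at equilibrium are
\[
H(v):=\sum_i\ell(q_iv^i|q_i),\qquad \Gamma(v):=\sum_id_i\,\ell(q_iv^i|q_i).
\]
By~\eqref{H2}, $R$ and $P$ are increasing functions in $C^1([0,1])$. Since
$H'=R'\ln v$ and $\Gamma'=P'\ln v$, both $H$ and $\Gamma$ are Lipschitz
continuous functions of $\sqrt v$, and $H$ is strictly decreasing.

\begin{proposition}\label{prop:cv}
Consider a fast sequence such that
\begin{equation}\label{ubd}
\sup_{t\in[0,T]}\big\{\|\rho^\e(t)\|_1+\|\rho^\e(t)\|_{V'}+\|h^\e(t)\|_1\big\}
+\iT(D^\e+\rho^\e\sigma^\e)\le C.
\end{equation}
There is $v:\Omega_T\to[0,1]$ with $\sqrt v\in L_2((0,T),V)$ such that, along a
subsequence,
\begin{equation}\label{strong}
c_i^\e\to q_iv^i,\qquad \sigma^\e\to P(v),\qquad h^\e\to H(v),\qquad
g^\e\to\Gamma(v)
\end{equation}
in $L_1(\Omega_T)$ and almost everywhere, and
\begin{equation}\label{rholim}
\rho^\e\rightharpoonup\rho:=\rho_0+\Delta\int_0^tP(v)\,\mathrm ds
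\quad\text{ in }L_2((0,T),V').
\end{equation}
Moreover, $\kappa:=\rho-R(v)$ satisfies $\pair\kappa\varphi\ge0$ for all
non-negative $\varphi\in L_2((0,T),V)$.
\end{proposition}

We first show that the solution is close to a local equilibrium and that the
large clusters carry no entropy.

\begin{lemma}\label{lem:eq}
Assume~\eqref{ubd} and set $v^\e:=\min\{c_1^\e/q_1,1\}$. Then
$c_i^\e-q_i(v^\e)^i$, $\sigma^\e-P(v^\e)$, $h^\e-H(v^\e)$, and
$g^\e-\Gamma(v^\e)$ converge to zero in $L_1(\Omega_T)$.
\end{lemma}

\begin{proof}
By~\eqref{elem} and~\eqref{ubd}, each $u_i:=c_i^\e/q_i$ is bounded in
$L_2(\Omega_T)$. By~\eqref{H1} and the bound on $D^\e$, we have
$\sqrt{u_1u_i}-\sqrt{u_{i+1}}\to0$ in $L_2(\Omega_T)$. Hence $u_i-u_1^i\to0$ in
measure, by induction on $i$. As $\iT u_i\le C/q_i$ with $C$ independent of $i$,
we obtain, for $\delta>0$ and $i\ge1$,
\[
\limsup_{\e\to0}|\{u_1\ge1+\delta\}|\le\frac{C}{q_i(1+\delta)^i}.
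\]
The right-hand side vanishes as $i\to\infty$ by~\eqref{H2}. Therefore
$u_i-(v^\e)^i\to0$ in measure. In view of the $L_2$-bound, both
$c_i^\e-q_i(v^\e)^i$ and $\ell(c_i^\e|q_i)-\ell(q_i(v^\e)^i|q_i)$ converge to
zero in $L_1(\Omega_T)$.

It remains to control the tails of the series. That of $\sigma^\e$ is at most
$\rho^\e\sup_{i>n}d_i$. Next, $\ln r\le\delta i+re^{-\delta i}$ for
$r,\delta>0$, so that~\eqref{elem} gives
\[
\sum_{i>n}\ell(c_i^\e|q_i)\le\Big(\delta+\sup_{i>n}\frac{|\ln q_i|}i\Big)\rho^\e
+\sup_{i>n}\frac{e^{-\delta i}}{d_i}\ \rho^\e\sigma^\e+\sum_{i>n}q_i .
\]
Both suprema vanish as $n\to\infty$ by~\eqref{H2} and~\eqref{H3}, and $\delta$ is
arbitrary. The tails of $h^\e$ and $g^\e$ are thus uniformly small in
$L_1(\Omega_T)$. Finally, the series $P$, $H$, and $\Gamma$ converge uniformly on
$[0,1]$.
\end{proof}

We have no bound on $\nabla h^\e$ and none on $\partial_tv^\e$. As in \cite{LS},
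the available information is combined by means of Ehrling's lemma
\cite[Chapitre~I, Lemme~5.1]{Li}, applied here to the compact embedding of $V$ in
$L_2(\Omega)$ and the embedding of $L_2(\Omega)$ in $X'$.

\begin{lemma}\label{lem:ehr}
For each $\delta>0$ there is $C_\delta>0$ such that
$\|z\|_2\le\delta\|z\|_V+C_\delta\|z\|_{X'}$ for all $z\in V$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cv}]
By~\eqref{laws}, \eqref{ubd}, and the inequality $g^\e\le d_*h^\e$, the sequence
$(h^\e)$ is bounded in $L_\infty((0,T),L_1(\Omega))$ and $(\partial_th^\e)$ is
bounded in $L_1((0,T),X')$. Since $L_1(\Omega)$ is compactly embedded in $X'$,
\cite[Corollary~4]{Si} shows that a subsequence of $(h^\e)$ converges in
$L_1((0,T),X')$. By Lemma~\ref{lem:eq}, so does $(H(v^\e))$.

On the other hand, $(\sqrt{v^\e})$ is bounded in $L_2((0,T),V)$ by~\eqref{D},
and hence so is $(H(v^\e))$. For two indices $\e,\e'$ of the subsequence,
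Lemma~\ref{lem:ehr} gives
\[
\int_0^T\|H(v^\e)-H(v^{\e'})\|_2\le C\delta
+C_\delta\int_0^T\|H(v^\e)-H(v^{\e'})\|_{X'} .
\]
Thus $(H(v^\e))$ is a Cauchy sequence in $L_1((0,T),L_2(\Omega))$. As $H$ is
continuous and strictly monotone, a further subsequence of $(v^\e)$ converges
almost everywhere to some $v$, and $\sqrt v\in L_2((0,T),V)$.
Lemma~\ref{lem:eq} now gives~\eqref{strong}.

The convergence~\eqref{rholim} follows from~\eqref{laws}, \eqref{strong}, and the
bound on $\rho^\e$ in $V'$. Finally, for $m\ge1$,
\begin{equation}\label{kappam}
0\le\kappa_m^\e:=\sum_{i>m}ic_i^\e\rightharpoonup\rho-R_m(v)
\quad\text{ in }L_2((0,T),V'),\qquad R_m(v):=\sum_{i\le m}iq_iv^i,
\end{equation}
and we let $m\to\infty$ to obtain the non-negativity of $\kappa$.
\end{proof}

\section{Uniform estimates}\label{sec:ue}

\subsection{Entropy and potential estimates}

\begin{proposition}\label{prop:ue}
Solutions to the truncated systems satisfy~\eqref{ubd}, with a constant depending
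only on $\Omega$, $T$, $(d_i)$, $(q_i)$, and an upper bound for
$\|\rho^\e(0)\|_\infty$. In addition, for $\lambda\ge1$ and $t\in[0,T]$, the
potential $\phi^\e_\lambda:=G_\lambda\rho^\e$ satisfies
\begin{equation}\label{pot}
0\le\phi_\lambda^\e\le C,\qquad \|\phi_\lambda^\e(t)\|_V\le C,\qquad
\|\phi_\lambda^\e(t)\|_1+\|\phi_\lambda^\e(0)\|_\infty\le\frac C\lambda ,
\end{equation}
with $C$ independent of $\lambda$.
\end{proposition}

\begin{proof}
We omit the indices $\e$ and $\lambda$. Since
$h\le\rho\ln(1+\rho)+C(1+\rho)$, the bounds on $\|\rho\|_1$, $\|h\|_1$, and
$\iT D$ follow by integrating~\eqref{laws}.

The function $W(t):=\int_0^t\sigma\,\mathrm ds$ is non-negative, bounded in
$L_1(\Omega)$, and solves $\Delta W=\rho-\rho(0)$ with no-flux boundary
conditions. Hence $W\le G_1W+\|\rho(0)\|_\infty$ and, by iteration,
$W\le G_1^kW+k\|\rho(0)\|_\infty$. For $k$ large, $G_1^k$ maps $L_1(\Omega)$ to
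$L_\infty(\Omega)$, so that $W\le C$. Consequently,
\[
\phi=G_\lambda\rho(0)+\lambda G_\lambda W-W\le C .
\]
Then $\|\phi\|_V^2\le\int_\Omega\rho\phi\le C$, and the last bound
in~\eqref{pot} is clear. For $\lambda=1$, this also bounds
$\|\rho\|_{V'}=\|\phi\|_V$. Finally,
\begin{equation}\label{phit}
\partial_t\phi=\lambda G_\lambda\sigma-\sigma,\qquad
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho\phi
=\int_\Omega\sigma(\lambda\phi-\rho),
\end{equation}
from which we deduce that
\begin{equation}\label{dual}
\iT\rho\sigma\le\frac C\lambda+\lambda\iT\sigma\phi .
\end{equation}
The choice $\lambda=1$ completes the proof.
\end{proof}

In the rest of this section, we consider a fast sequence which converges as in
Proposition~\ref{prop:cv}. Note that $P(v)$ and $\Gamma(v)$ belong to
$L_2((0,T),V)$.

\subsection{Upper bounds weighted by the local mass}

Since $(\rho^\e)$ need not be uniformly integrable, \eqref{strong} gives no
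information on the state of the vapour at the points where the mass is located.
The next result provides one-sided information.

\begin{proposition}\label{prop:up}
Let $\chi\in C^2(\overline{\Omega_T})$ be non-negative with
$\nabla\chi\cdot\mathbf n=0$ on $\partial\Omega$. Then
\[
\limsup_{\e\to0}\iT\rho^\e\sigma^\e\le\pair\rho{P(v)},\qquad
\limsup_{\e\to0}\iT\chi\rho^\e g^\e\le\pair\rho{\chi\Gamma(v)}.
\]
\end{proposition}

\begin{proof}
For fixed $\lambda$, it follows from~\eqref{elem}, \eqref{strong},
\eqref{rholim}, and~\eqref{pot} that
\begin{equation}\label{wstar}
\phi_\lambda^\e\stackrel*\rightharpoonup G_\lambda\rho,\qquad
G_\lambda\sigma^\e\stackrel*\rightharpoonup G_\lambda P(v)
\quad\text{ in }L_\infty(\Omega_T).
\end{equation}
Hence the right-hand side of~\eqref{dual} converges to
$C/\lambda+\pair\rho{\lambda G_\lambda P(v)}$, and the first claim follows as
$\lambda\to\infty$.

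We next multiply the inequality $\partial_th^\e\le\Delta g^\e$ by
$\chi\phi^\e_\lambda$ and integrate. Using~\eqref{pot}, \eqref{phit}, and
$\Delta\phi_\lambda^\e=\lambda\phi_\lambda^\e-\rho^\e$, and discarding the
non-negative term at time $T$, we find
\begin{equation}\label{inter}
\iT\chi\rho^\e g^\e\le\frac C\lambda
+\iT\Big[\lambda\chi g^\e\phi_\lambda^\e+h^\e\phi_\lambda^\e\partial_t\chi
+\chi h^\e\big(\lambda G_\lambda\sigma^\e-\sigma^\e\big)\Big]+I_\lambda^\e,
\end{equation}
where
\[
I_\lambda^\e:=\iT g^\e\big(2\nabla\chi\cdot\nabla\phi_\lambda^\e
+\phi_\lambda^\e\Delta\chi\big).
\]
By~\eqref{strong}, \eqref{wstar}, and Fatou's lemma for $\chi h^\e\sigma^\e$, the
upper limit as $\e\to0$ of the integral of the square bracket
in~\eqref{inter} is at most
\[
\pair\rho{\lambda G_\lambda(\chi\Gamma(v))}
+\iT H(v)\,\partial_t\chi\,G_\lambda\rho
+\iT\chi H(v)\big(\lambda G_\lambda P(v)-P(v)\big).
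\]
Since $H(v)$ is bounded and $\|G_\lambda\rho\|_{L_1(\Omega_T)}\le C/\lambda$,
this converges to $\pair\rho{\chi\Gamma(v)}$ as $\lambda\to\infty$. It thus
suffices to prove that
\begin{equation}\label{comm}
\lim_{\lambda\to\infty}\sup_\e|I_\lambda^\e|=0 .
\end{equation}

We omit the index $\e$ and, for $n\ge1$, split $g=p_n+r_n$ with
\[
p_n:=\sum_{i\ge1}d_i(c_i\ln c_i-c_i+q_i)-\sum_{i\le n}d_ic_i\ln q_i,\qquad
r_n:=-\sum_{i>n}d_ic_i\ln q_i .
\]
Then $|r_n|\le\omega_n\sigma$, where $\omega_n:=\sup_{i>n}|\ln q_i|/i\to0$, and
$\sigma$ is bounded in $L_2(\Omega_T)$. By H\"older's inequality,
\[
\Theta:=\sum_id_ic_i\big(1+|\ln c_i|^2\big)
\le C\sum_id_i\big(c_i^{2/3}+c_i^{3/2}\big)
\le C\big(\sigma^{2/3}+\rho^{1/2}\sigma\big).
\]
As $(\rho^{1/2}\sigma)^{4/3}\le C\rho\sigma$ by~\eqref{elem}, $\Theta$ is bounded
in $L_{4/3}(\Omega_T)$. Moreover, $|p_n|\le C_n(1+\Theta)$ and
$|\nabla p_n|\le C_n(D\Theta)^{1/2}$, so that $p_n$ and $\nabla p_n$ are bounded
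in $L_{8/7}(\Omega_T)$. An integration by parts gives
\[
I_\lambda=-\iT\phi_\lambda\big(2\nabla p_n\cdot\nabla\chi+p_n\Delta\chi\big)
+\iT r_n\big(2\nabla\chi\cdot\nabla\phi_\lambda+\phi_\lambda\Delta\chi\big).
\]
Since $\|\phi_\lambda\|_{L_8(\Omega_T)}\le C\lambda^{-1/8}$ by~\eqref{pot}, we
conclude that $|I_\lambda|\le C_n\lambda^{-1/8}+C\omega_n$, which
implies~\eqref{comm}.
\end{proof}

\subsection{A lower bound from the moment of order $2-\alpha$}

Assume now~\eqref{K}, so that $A_j\le Kd_j$. For $n\ge1$, we define
\[
S_n^\e:=\sum_{j\ge1}\theta_j\,jd_j\,(c_j^\e-q_j),\qquad
\theta_j:=\frac{A_j}{2Kd_j}\ \text{ for }j\le n,\qquad
\theta_j:=1\ \text{ for }j>n,
\]
and note that $0\le\theta_j\le1$. The quantity $S_n^\e$ measures supersaturation.
The next result says that, on average, large clusters do not lie in an
undersaturated environment.

\begin{proposition}\label{prop:low}
Assume~\eqref{K} and that the initial conditions of the fast sequence
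satisfy~\eqref{mom0}. With $\kappa_m^\e$ defined in~\eqref{kappam} and $C$
independent of $n$,
\[
\liminf_{m\to\infty}\,\liminf_{\e\to0}\iT\kappa_m^\e S_n^\e
\ge-C\sum_{j>n}jd_jq_j .
\]
\end{proposition}

\begin{proof}
We take $\psi_i:=i^{2-\alpha}/(2-\alpha)$ in~\eqref{weak} and multiply by $\e$.
As the moment at time $T$ is non-negative, \eqref{mom0} gives
\begin{equation}\label{mom1}
\liminf_{\e\to0}\ \frac12\iT\sum_{i+j\le N}\psi_{i,j}J_{i,j}\ge0 .
\end{equation}
For $j\le i$, we have $0\le\psi_{i,j}\le2ji^{1-\alpha}$ and thus
\begin{equation}\label{psia}
\psi_{i,j}a_{i,j}\le2K\,i\,jd_j,\qquad j\le i.
\end{equation}
For fixed $j$, we have $\psi_{i,j}\sim ji^{1-\alpha}$ as $i\to\infty$.
By~\eqref{H1}, \eqref{H2}, and~\eqref{H4},
\[
\omega_{n,m}:=\max_{j\le n}\,\sup_{i>m}
\Big\{\Big|\frac{\psi_{i,j}a_{i,j}}i-jA_j\Big|
+\Big|\frac{\psi_{i,j}b_{i,j}}{i+j}-jA_jq_j\Big|\Big\}
\longrightarrow0\quad\text{ as }m\to\infty .
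\]

Let $m\ge n$. For fixed $i$ and $j$, the Cauchy-Schwarz inequality, \eqref{D},
and~\eqref{ubd} give $\iT|J_{i,j}|\le C_{i,j}\sqrt\e$. The pairs with $i,j\le m$
therefore do not contribute to~\eqref{mom1}. For the other pairs, we keep all
coagulation terms but only the fragmentation terms with $\min\{i,j\}\le n$.
Omitting the index $\e$ and using~\eqref{psia}, we bound their contribution from
above by
\begin{align*}
&\sum_{i>m}\sum_{j\le i}\psi_{i,j}a_{i,j}c_ic_j
-\sum_{j\le n}\sum_{i>m}\psi_{i,j}b_{i,j}c_{i+j}\\
&\quad\le\kappa_m\Big(\sum_{j\le n}(jA_j+\omega_{n,m})c_j
+2K\sum_{j>n}jd_jc_j\Big)
-\kappa_{m+n}\sum_{j\le n}jA_jq_j+n\omega_{n,m}\rho\\
&\quad\le2K\kappa_mS_n+2K\rho\sum_{j>n}jd_jq_j
+C_n\omega_{n,m}(\rho\sigma+\rho)+C_n(\kappa_m-\kappa_{m+n}).
\end{align*}
By~\eqref{strong}, the limit as $\e\to0$ of $\iT(\kappa_m-\kappa_{m+n})$ is at
most $|\Omega_T|\sum_{i>m}iq_i$. We integrate, use~\eqref{ubd} and~\eqref{mom1},
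and let first $\e\to0$ and then $m\to\infty$.
\end{proof}

\section{Convergence: proof of Theorem~\ref{thm:sl}}\label{sec:pth}

We now combine the three one-sided estimates to prove~\eqref{compl}.

\begin{proposition}\label{prop:compl}
Under the assumptions of Proposition~\ref{prop:low}, $\pair\kappa{1-v}=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a pointwise inequality.} Let $w\in C^2(\overline{\Omega_T})$ take
values in $(0,1)$ and satisfy $\nabla w\cdot\mathbf n=0$ on $\partial\Omega$. Set
$\chi:=1/|\ln w|$. For $r\ge0$,
\begin{equation}\label{shift}
\chi\,\ell(r|q_jw^j)=jr+\chi\,\ell(r|q_j)-\chi q_j(1-w^j).
\end{equation}
Consequently, with $\Xi(w):=\chi\sum_jd_jq_j(1-w^j)$,
\begin{align*}
E^\e&:=\chi\sum_jd_j\,\ell(c_j^\e|q_jw^j)=\sigma^\e+\chi g^\e-\Xi(w),\\
E&:=\chi\sum_jd_j\,\ell(q_jv^j|q_jw^j)=P(v)+\chi\Gamma(v)-\Xi(w).
\end{align*}
Both functions are non-negative, and $E^\e\to E$ almost everywhere.

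The left-hand side of~\eqref{shift} is non-negative and at least
$j(r-q_j)+q_je_j$, where $e_j:=j-\chi(1-w^j)\ge0$. As $0\le\theta_j\le1$, it is
also at least $\theta_j\big(j(r-q_j)+q_je_j\big)$. Moreover,
$(1-w)/|\ln w|\le(1+w)/2$ by the inequality between logarithmic and arithmetic
means, so that $e_1\ge(1-w)/2$. Summing over $j$, we obtain, for all $n\ge1$,
\begin{equation}\label{point}
E^\e\ge S_n^\e+\beta(1-w),\qquad \beta:=\frac{A_1q_1}{4K}>0 .
\end{equation}

\emph{Step 2: passing to the limit.} On the one hand, Proposition~\ref{prop:up}
and~\eqref{rholim} give
\[
\limsup_{\e\to0}\iT\rho^\e E^\e\le\pair\rho E .
\]
On the other hand, we write $\rho^\e=(\rho^\e-\kappa_m^\e)+\kappa_m^\e$. We apply
Fatou's lemma to the first part and~\eqref{point} to the second one to find
\[
\liminf_{\e\to0}\iT\rho^\e E^\e\ge\iT R_m(v)E
+\liminf_{\e\to0}\iT\kappa_m^\e S_n^\e+\beta\pair{\rho-R_m(v)}{1-w}.
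\]
Letting $m\to\infty$ and then $n\to\infty$, we deduce from
Proposition~\ref{prop:low} that
\begin{equation}\label{key}
\beta\pair\kappa{1-w}\le\pair\kappa E .
\end{equation}

\emph{Step 3: choice of $w$.} Let $\delta\in(0,1/2)$ and
$w:=(1-2\delta)v+\delta$. This function belongs to $L_2((0,T),V)$ and takes
values in $[\delta,1-\delta]$. Mollifying in time and applying the Neumann heat
semigroup, we approximate it in $L_2((0,T),V)$ and almost everywhere by functions
as in Step~1 with values in the same interval. Since $\Gamma(v)$ is bounded and
belongs to $L_2((0,T),V)$, the corresponding functions $E$ converge in
$L_2((0,T),V)$. Hence~\eqref{key} holds for this $w$.

We have $|v-w|\le\delta$, and we claim that
$\ell(v^j|w^j)\le j^2\delta^2/w$. For $v\le w$, this follows from
$\ell(r|s)\le(r-s)^2/s$ and $w^j-v^j\le jw^{j-1}\delta$. For $v>w$, it follows
from $\ell(r|s)\le(r-s)\ln(r/s)$, $v^j-w^j\le j\delta$, and
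$\ln(v/w)\le\delta/w$. As $w|\ln w|\ge w(1-w)\ge\delta/2$, we conclude that
\[
E\le2\delta\sum_jj^2d_jq_j .
\]
Since $1-w\ge(1-2\delta)(1-v)$ and $\kappa$ is non-negative, \eqref{key} gives
$(1-2\delta)\beta\pair\kappa{1-v}\le C\delta$. It remains to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl}]
Let $\e_k\to0$. By admissibility, there is $N_k\ge k$ such that the solution
$\tilde c^{\,k}$ to the truncated system with parameters $(\e_k,N_k)$ satisfies
\[
\sum_{i\le k}\|\tilde c^{\,k}_i-c_i^{\e_k}\|_{L_1(\Omega_T)}
+\Big\|\sum_{i>N_k}ic_{0,i}^{\e_k}\Big\|_1\le\frac1k .
\]
Then $(\tilde c^{\,k})$ is a fast sequence satisfying~\eqref{mom0}. By
Propositions~\ref{prop:ue}, \ref{prop:cv}, and~\ref{prop:compl}, a subsequence
converges to $(q_iv^i)$, and the limit satisfies $\pair\kappa{1-v}=0$. As
$0\le P(1)-P(v)\le P'(1)(1-v)$, we also have $\pair\kappa{P(1)-P(v)}=0$.
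Proposition~\ref{prop:un} now gives $v=\bar v$. The sequence $(\e_k)$ being
arbitrary, we have proved~\eqref{cvc}.

By~\eqref{cons}, $\|\rho^\e(t)\|_1$ is bounded. Since $d_i\to0$, it follows
from~\eqref{cvc} that $\sigma^\e\to P(\bar v)=\Phi(\bar\rho)$ in
$L_1(\Omega_T)$. Using~\eqref{cons} once more, we obtain~\eqref{cvr} for
$\varphi\in X$, and then for $\varphi\in C(\bar\Omega)$ by density.
\end{proof}

\section{Non-convergence: proof of Theorem~\ref{thm:no}}\label{sec:no}

For the constant kernel, coagulation produces clusters of size $1/\e$. These need
a positive time to dissolve, whereas in~\eqref{St} the condensate disappears at
once when the free boundary reaches it.

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Assume for contradiction that $c_1^\e\to q_1\bar v$ in $L_1(\Omega_T)$ along a
sequence $\e\to0$. As in the previous proof, we may replace $(c^\e)$ by a fast
sequence, and we may require that $N\ge1/\e$. Propositions~\ref{prop:ue}
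and~\ref{prop:cv} do not use~\eqref{K}. They apply with $v=\bar v$, so that
$\rho=\bar\rho$ and $\kappa=(\bar\rho-\rho_s)_+$.

Define
\[
\psi_i:=\int_0^i\min\{\e s,1\}\,\mathrm ds,\qquad \Psi^\e:=\sum_i\psi_ic_i^\e .
\]
Since $\psi_i\le\min\{\e i^2,i\}$, we have, for all $m\ge1$,
\[
\Psi^\e\le\e m\rho^\e+\kappa_m^\e,\qquad
\sum_id_i\psi_ic_i^\e\le\e m\sigma^\e+\rho^\e\sup_{i>m}d_i .
\]
Hence $\sum d_i\psi_ic_i^\e\to0$ in $L_1(\Omega_T)$, and a subsequence of
$(\Psi^\e)$ converges in the sense of distributions to a function $\Psi$ with
$0\le\Psi\le\kappa$.

Next, $0\le\psi_{i,j}\le\e ij$, the second inequality being an equality when
$\e(i+j)\le1$. Also, $\psi_i\ge i/4$ when $\e i\ge1/2$, so that the mass of the
clusters with $\e i\le1/2$ is at least $(\rho^\e-4\Psi^\e)_+$. As
$b_{i,j}=q_iq_j/q_{i+j}$, it follows from~\eqref{weak} that
\[
\partial_t\Psi^\e-\Delta\sum_id_i\psi_ic_i^\e
\ge\frac12(\rho^\e-4\Psi^\e)_+^2-\frac B2\rho^\e .
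\]
We use the two inequalities $s_+^2\ge0$ and $s_+^2\ge2Ls-L^2$ and let $\e\to0$.
Recalling that $\bar\rho\le L$, we obtain
\begin{equation}\label{ode}
\partial_t\Psi\ge-\frac{BL}2,\qquad
\partial_t\Psi+4L\Psi\ge\Big(L-\frac B2\Big)\bar\rho-\frac{L^2}2 .
\end{equation}
For almost every $x\in\Omega$, these inequalities hold in the sense of
distributions on $(0,T)$.

Let $t_*$ be given by Proposition~\ref{prop:St} and consider such a point
$x\in U$ with $0<t_*(x)<T$. On $(0,t_*(x))$ we have $\bar\rho=L$, and the second
inequality in~\eqref{ode} reads $\partial_t\Psi+4L\Psi\ge L(L-B)/2>0$. Thus
$\Psi(\cdot,x)$ has a positive left limit at $t_*(x)$. By the first inequality,
it remains positive for some time after $t_*(x)$. This is impossible, as
$\Psi\le\kappa=0$ there.

Therefore $t_*\notin(0,T)$ almost everywhere in $U$. The set
$U\cap\{t_*=0\}$ is negligible, because $\bar\rho\in C([0,T],L_1(\Omega))$ and
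$L>\rho_s$. Hence $\bar\rho=L$ in $(0,T)\times U$, and conservation of mass
forces $\bar\rho=L\mathbf 1_U$ in $\Omega_T$. Then
$\Phi(\bar\rho)=P(1)\mathbf 1_U$ does not belong to $V$, which is a
contradiction.
\end{proof}

\appendix
\section{The Stefan problem}\label{sec:St}

Since $0<P'\le d_*R'$, the function $\Phi$ is non-decreasing and Lipschitz
continuous. The following result is classical.

\begin{proposition}\label{prop:St}
For non-negative $\rho_0\in L_\infty(\Omega)$, there is a unique
$\bar\rho\in C([0,\infty),L_1(\Omega))$ such that
$0\le\bar\rho\le\|\rho_0\|_\infty$, $\Phi(\bar\rho)\in L_2((0,T),V)$ for all
$T>0$, and
\[
\bar\rho(t)=\rho_0+\Delta\int_0^t\Phi(\bar\rho)\,\mathrm ds\quad\text{ in }V',
\qquad t\ge0 .
\]
Moreover, there is a measurable function $t_*:\Omega\to[0,\infty]$ such that,
almost everywhere,
$(\bar\rho(t,x)-\rho_s)_+=(\rho_0(x)-\rho_s)_+\mathbf 1_{\{t<t_*(x)\}}$.
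\end{proposition}

Indeed, $\bar\rho$ is the limit in $L_1(\Omega)$, locally uniformly in time, of
the implicit scheme $\rho^{k+1}-\tau\Delta\Phi(\rho^{k+1})=\rho^k$ with no-flux
boundary conditions, see \cite{BS,CL} and \cite[Chapters~10 and~11]{Va}. The
function $\Phi(\rho^{k+1})$ belongs to $W_2^2(\Omega)$ and is constant on
$\{\rho^{k+1}>\rho_s\}$, so that $\rho^{k+1}=\rho^k$ almost everywhere on that
set. Thus $(\rho^k-\rho_s)_+$ is non-increasing in $k$ and takes only the values
$(\rho_0-\rho_s)_+$ and $0$. Both properties pass to the limit and give the last
statement.

We need uniqueness in a larger class, in which the condensate is not known to be
a function.

\begin{proposition}\label{prop:un}
Let $v:\Omega_T\to[0,1]$ be such that $P(v)\in L_2((0,T),V)$. Set
$\rho:=\rho_0+\Delta\int_0^tP(v)\,\mathrm ds$ and $\kappa:=\rho-R(v)$. If
$\kappa$ is non-negative and $\pair\kappa{P(1)-P(v)}=0$, then $v=\bar v$ and
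$\rho=\bar\rho$.
\end{proposition}

\begin{proof}
Set $Y(t):=\int_0^t(P(v)-P(\bar v))\,\mathrm ds$ and
$\bar\kappa:=(\bar\rho-\rho_s)_+$. Then $\rho-\bar\rho=\Delta Y$ and
$\bar\kappa(1-\bar v)=0$, whence
\begin{align*}
-\frac12\|\nabla Y(T)\|_2^2&=\pair{\rho-\bar\rho}{P(v)-P(\bar v)}\\
&=\iT\big(R(v)-R(\bar v)\big)\big(P(v)-P(\bar v)\big)\\
&\qquad+\pair\kappa{P(1)-P(\bar v)}+\iT\bar\kappa\,\big(P(1)-P(v)\big).
\end{align*}
The last three terms are non-negative and must therefore vanish. As $R$ and $P$
are strictly increasing, $v=\bar v$, and thus $\rho=\bar\rho$.
\end{proof}

\section{Existence of admissible solutions}\label{sec:ex}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Let $\e$ be fixed. By Proposition~\ref{prop:ue}, the bounds~\eqref{ubd} hold
uniformly in $N$. For fixed $i$,
\[
\sum_{j>n}\big(a_{i,j}c_ic_j+b_{i,j}c_{i+j}\big)
\le\frac{\rho\sigma}{d_i}\sup_{j>n}\frac{a_{i,j}}j
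+\rho\sup_{j>n}\frac{b_{i,j}}j ,
\]
and both suprema vanish as $n\to\infty$ by~\eqref{H}. Next, for $i+j\le N$ and
$\Lambda>1$, \eqref{D} implies that
\[
a_{i,j}c_ic_j\le\Lambda b_{i,j}c_{i+j}+\frac{2\e D}{\ln\Lambda}.
\]
Since $c_{i+j}$ is bounded in $L_2(\Omega_T)$, each reaction term is uniformly
integrable. In particular, $\partial_tc_i$ is bounded in $L_1((0,T),X')$, while
$\nabla c_i=2\sqrt{c_i}\,\nabla\sqrt{c_i}$ is bounded in $L_{4/3}(\Omega_T)$. By
\cite[Corollary~4]{Si} and a diagonal argument, all components converge in
$L_1(\Omega_T)$ and almost everywhere along a sequence $N\to\infty$, for all
$T>0$. Vitali's theorem and the above tail estimate show that the right-hand
sides converge in $L_1(\Omega_T)$. By Duhamel's formula, each $c_i$ converges in
$C([0,T],L_1(\Omega))$, and the limit is an admissible solution.

The same argument applies to the sequence defining any admissible solution.
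If~\eqref{K} holds, then~\eqref{weak} and~\eqref{psia} give, with
$\psi_i=i^{2-\alpha}/(2-\alpha)$,
\[
\sup_{t\in[0,T]}\int_\Omega\sum_i\psi_ic_i(t)
\le\int_\Omega\sum_i\psi_ic_{0,i}+\frac{2K}\e\iT\rho\sigma ,
\]
and the right-hand side is bounded uniformly in $N$. As $\psi_i/i\to\infty$, both
$\rho$ and $\sigma$ converge in $C([0,T],L_1(\Omega))$, and~\eqref{cons} follows
from~\eqref{laws}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP} J.~M. Ball, J.~Carr, and O.~Penrose, \emph{The Becker-D\"oring
cluster equations: basic properties and asymptotic behaviour of solutions},
Comm. Math. Phys., 104 (1986), 657--692.

\bibitem{BPR} D.~Bothe, M.~Pierre, and G.~Rolland, \emph{Cross-diffusion limit
for a reaction-diffusion system with fast reversible reaction}, Comm. Partial
Differential Equations, 37 (2012), 1940--1966.

\bibitem{Bo} H.~Bouton, \emph{Absence of gelation and regularity for
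coagulation-fragmentation-diffusion equations with critical coagulation rate in
low dimension}, arXiv:2609.22399 (2026).

\bibitem{BS} H.~Brezis and W.~A. Strauss, \emph{Semi-linear second-order elliptic
equations in $L^1$}, J. Math. Soc. Japan, 25 (1973), 565--590.

\bibitem{Ca} J.~A. Ca\~nizo, \emph{Convergence to equilibrium for the discrete
coagulation-fragmentation equations with detailed balance}, J. Stat. Phys., 129
(2007), 1--26.

\bibitem{CaDF} J.~A. Ca\~nizo, L.~Desvillettes, and K.~Fellner, \emph{Regularity
and mass conservation for discrete coagulation-fragmentation equations with
diffusion}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 27 (2010), 639--654.

\bibitem{CDF1} J.~A. Carrillo, L.~Desvillettes, and K.~Fellner,
\emph{Fast-reaction limit for the inhomogeneous Aizenman-Bak model}, Kinet.
Relat. Models, 1 (2008), 127--137.

\bibitem{CDF2} J.~A. Carrillo, L.~Desvillettes, and K.~Fellner, \emph{Rigorous
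derivation of a nonlinear diffusion equation as fast-reaction limit of a
continuous coagulation-fragmentation model with diffusion}, Comm. Partial
Differential Equations, 34 (2009), 1338--1351.

\bibitem{CM} D.~Cioranescu and F.~Murat, \emph{Un terme \'etrange venu
d'ailleurs}, in Nonlinear partial differential equations and their applications,
Coll\`ege de France Seminar, Vol.~II, Pitman, 1982, 98--138.

\bibitem{CL} M.~G. Crandall and T.~M. Liggett, \emph{Generation of semi-groups of
nonlinear transformations on general Banach spaces}, Amer. J. Math., 93 (1971),
265--298.

\bibitem{ELM} M.~Escobedo, Ph.~Lauren\c cot, and S.~Mischler, \emph{Fast reaction
limit of the discrete diffusive coagulation-fragmentation equation}, Comm.
Partial Differential Equations, 28 (2003), 1113--1133.

\bibitem{FMT} K.~Fellner, J.~Morgan, and B.~Q. Tang, \emph{Global classical
solutions to quadratic systems with mass control in arbitrary dimensions}, Ann.
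Inst. H. Poincar\'e Anal. Non Lin\'eaire, 37 (2020), 281--307.

\bibitem{HR} A.~Hammond and F.~Rezakhanlou, \emph{Moment bounds for the
Smoluchowski equation and their consequences}, Comm. Math. Phys., 276 (2007),
645--670.

\bibitem{LM} Ph.~Lauren\c cot and S.~Mischler, \emph{Global existence for the
discrete diffusive coagulation-fragmentation equations in $L^1$}, Rev. Mat.
Iberoamericana, 18 (2002), 731--745.

\bibitem{LS} Ph.~Lauren\c cot and C.~Stinner, \emph{Singular limit of a
chemotaxis model with indirect signal production and phenotype switching}, arXiv
preprint, March 2024.

\bibitem{LW} Ph.~Lauren\c cot and D.~Wrzosek, \emph{The Becker-D\"oring model
with diffusion. II. The long time behavior}, J. Differential Equations, 148
(1998), 268--291.

\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

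\bibitem{LoSt} M.~Loulakis and M.~G. Stamatakis, \emph{Generalized Young measures
and the hydrodynamic limit of condensing zero range processes},
arXiv:1910.00493 (2019).

\bibitem{Pi} M.~Pierre, \emph{Global existence in reaction-diffusion systems with
control of mass: a survey}, Milan J. Math., 78 (2010), 417--455.

\bibitem{Si} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat.
Pura Appl. (4), 146 (1987), 65--96.

\bibitem{Va} J.~L. V\'azquez, \emph{The porous medium equation. Mathematical
theory}, Oxford University Press, 2007.

\end{thebibliography}
\end{document}
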